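\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\hypersetup{hidelinks}
\setlist{nosep,leftmargin=2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\omega^\omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pow}{\mathcal P}
\newcommand{\OD}{\mathrm{OD}}

\begin{document}
\begin{center}
{\Large A short proof of the topological characterization of\\[2pt] universally Baire sets in ZF\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guo recently proved in ZF that every set of reals which is universally Baire in the topological sense has absolutely complementing ordinal trees for every set forcing. We give a simpler proof. After one application of the Baire property we write down a single tree, built from the names for sets of reals that are ordinal definable from the forcing and the Baire decomposition. The set of reals that cannot reach a required dense subset of this tree has such a name, and it follows at once that this set is empty. The proof needs no Boolean algebras and no Hartogs recursion.
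\end{abstract}

\section{Introduction}

We work in ZF, and a real is a member of $\R$. A subset of a topological space has the Baire property when it agrees with some open set outside the union of a sequence of closed nowhere dense sets. A base is regular open when each of its members equals the interior of its closure. The topological definition of universal Baireness for $A\subseteq\R$ reads as follows.
\begin{quote}
$(\ast)$ Whenever a space $Y$ has a regular open base and $f:Y\to\R$ is continuous, $f^{-1}[A]$ has the Baire property in $Y$.
\end{quote}

A tree on a set $\Sigma$ is a subset of $\Sigma^{<\omega}$ closed under initial segments. Branches are always infinite. If $T$ is a tree on $\omega\times\Sigma$, the integer entries of a branch form a real, its \emph{first coordinate}, and $p[T]$ is the set of these reals. Two trees are \emph{$\PP$-absolutely complementing} when $\PP$ forces that their projections, recomputed in the extension, are complementary sets of reals. Write $A_+=A$ and $A_-=\R\setminus A$.

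\begin{theorem}[Guo \cite{Guo}]\label{thm:main}
For each $A\subseteq\R$, the following two conditions are equivalent in ZF.
\begin{enumerate}[label=(\roman*)]
\item Condition $(\ast)$ holds for $A$.
\item Every set forcing $\PP$ admits $\PP$-absolutely complementing trees $T^+,T^-$ on $\omega\times\theta$, for some ordinal $\theta$, with $p[T^+]=A_+$ and $p[T^-]=A_-$ in $V$.
\end{enumerate}
\end{theorem}

The ZFC theorem is due to Feng, Magidor, and Woodin \cite[Corollary 2.1]{FMW}. Larson, Sargsyan, and Wilson proved (ii)$\Rightarrow$(i) in ZF and left the other direction open \cite[Lemma 2.4]{LSW}. Guo's proof of that direction is the only earlier one known to us. It codes reals by matrices over the Boolean completion of $\PP$, places old and new reals in one product algebra, and enlarges a well-orderable subalgebra by a Hartogs recursion until certain joins are correct.

We keep three ideas from \cite{Guo}: a topological sum supplies many Baire decompositions at once; a nonempty remainder cannot be an available letter (Lemma 3.1 there); and the final trees are labelled by chains of nodes. What we add is an explicit alphabet of ordinal definable names, which already contains all its remainders. It replaces the matrices, the algebras, the well-ordering of Boolean terms, and the recursion. We also need only one covering argument, since old reals are handled by absoluteness. The use of ordinal definability is modelled on the proof of Vop\v enka's theorem that every set of ordinals is generic over HOD \cite[Theorem 15.46]{Jech}, although that theorem is not used.

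\paragraph{Why ordinal definable names?}
Think of a node as listing finitely many values of a real, together with finitely many sets that contain it. A Baire decomposition decides membership in $A$ correctly along every branch that meets certain dense sets of nodes. The danger is that a given real gets stuck: it fits a node, but fits no extension of that node in the next dense set. Suppose, however, that the set of reals stuck there is itself an available letter. Appending it would produce a node with no extension at all in the dense set, which is absurd.

We therefore want a well-orderable alphabet that contains its own sets of stuck reals. These sets are definable from the alphabet and the decomposition. So the sets ordinal definable from the decomposition will do, because their collection is itself definable from the decomposition. To reach the reals of a forcing extension, we use names in place of sets.

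\section{Names and the test space}

Fix a set forcing $\PP$, with a largest condition adjoined if need be. As usual, statements about generic filters $G$ over $V$ abbreviate statements about the forcing relation.

\subsection{Standard facts}

Besides the definability of forcing and the truth lemma, we use two textbook facts of ZF.
\begin{enumerate}[label=(\Alph*)]
\item For a set $a$, let $\OD_a$ be the class of sets definable from ordinals and the single parameter $a$. This class and a well-ordering of it are definable from $a$. It contains every set definable from finitely many of its members, and so is closed under finite sequences. See \cite{MS} or \cite[Chapter 13]{Jech}. (By reflection, definitions may be evaluated in some $V_\alpha$, and one orders sets by their least such definition.)
\item If a tree on a well-orderable set has no branch in $V$, it has none in $V[G]$. (Taking least extensions shows that the tree is well-founded in $V$, and its rank function remains a rank function in $V[G]$.)
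\end{enumerate}

\subsection{Names for sets of reals}

Define two sets of $\PP$-names,
\[
N=\Pow\bigl(\{\check k:k\in\omega\times\omega\}\times\PP\bigr),\qquad Z=\Pow(N\times\PP).
\]
Every real $\tau_G$ of $V[G]$ has a name in $N$, namely $\{(\check k,p):k\in\omega\times\omega,\ p\Vdash\check k\in\tau\}$. For a finite sequence $t=((m_j,b_j))_{j<|t|}$ from $\omega\times Z$, let
\[
B_t^G=\{x\in(\R)^{V[G]}: x(j)=m_j\text{ and }x\in(b_j)_G\text{ for all }j<|t|\}.
\]
This set is defined in $V[G]$ uniformly from $t$ and $G$, and we denote it by $\dot B_t$ in the forcing language. Extending $t$ can only shrink it.

\subsection{The sum of all branch spaces}

Let $X$ be the set of pairs $(S,z)$ such that $S$ is a tree on $\omega\times Z$ and $z$ is a branch of $S$. Give $X$ the topology whose basic open sets are
\[
[S,t]=\{(S,z):z\text{ is a branch of }S\text{ extending }t\}\qquad(t\in S).
\]
The basic sets with $t$ of a fixed length partition $X$, so they are clopen and hence regular open. Let $e(S,z)\in\R$ be the first coordinate of $z$. The map $e:X\to\R$ is continuous.

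\section{Ordinal definable names and the covering lemma}

Suppose that $A$ satisfies $(\ast)$. Fix an open $U\subseteq X$ and a sequence of closed nowhere dense sets $F_n\subseteq X$ with
\begin{equation}\label{eq:baire}
e^{-1}[A]\mathbin{\triangle}U\subseteq\bigcup_{n<\omega}F_n.
\end{equation}
Write $U_+=U$ and $U_-=X\setminus U$. Working in $V$, put $a=(\PP,U,(F_n)_{n<\omega})$ and define
\begin{align*}
C&=Z\cap\OD_a,\\
W&=\{t\in(\omega\times C)^{<\omega}:\text{some condition forces }\dot B_t\neq\varnothing\},\\
D_n&=\{s\in W:|s|>n\text{ and }[W,s]\subseteq U_\varepsilon\setminus F_n\text{ for some }\varepsilon\in\{+,-\}\}.
\end{align*}
Here $W$ is a tree on $\omega\times Z$, so $[W,s]$ is a basic open subset of $X$. By (A), the tree $W$ and the sequence $(D_n)_{n<\omega}$ are definable from $a$, and $W\subseteq\OD_a$. In particular $W$ is well-orderable. Fix a well-ordering of it.

\begin{lemma}[Density]\label{lem:dense}
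For each $n$, every $t\in W$ has an extension in $D_n$.
\end{lemma}
\begin{proof}
The name $N\times\PP$ lies in $C$ and is forced to contain every real. If $t\in W$, then for some $m$ some condition forces that $\dot B_t$ has a member $x$ with $x(|t|)=m$, and so $t^\frown(m,N\times\PP)\in W$. Thus $W$ has no terminal nodes, and taking least successors gives a branch through any node.

The open set $[W,t]$ is therefore nonempty. It has a point $(W,z)$ outside the closed nowhere dense set $F_n\cup\partial U$. Every sufficiently long initial segment of $z$ extends $t$ and lies in $D_n$.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
Let $G$ be generic, $t\in W$, and $x\in B_t^G$. For each $n$ there is $s\in D_n$ extending $t$ with $x\in B_s^G$.
\end{lemma}
\begin{proof}
In $V$ let $E=\{s\in D_n:t\subseteq s\}$, and form the name
\[
r=\bigl\{(\sigma,p)\in N\times\PP:\ p\Vdash(\forall s\in\check E)\ \sigma\notin\dot B_s\bigr\}.
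\]
It is definable from $a$, $t$, and $n$, so $r\in C$.

Suppose that $x\notin B_s^G$ for all $s\in E$. Since $x$ has a name in $N$, the truth lemma gives $x\in r_G$. Hence $x\in B_{t'}^G$ for $t'=t^\frown(x(|t|),r)$, and the truth lemma gives $t'\in W$. By Lemma~\ref{lem:dense}, some $s\in E$ extends $t'$. Now $\dot B_s$ is forced to be contained in $r$, because $r$ occurs in $s$. It is also forced to be disjoint from $r$, because $s\in E$. So $\dot B_s$ is forced to be empty, contrary to $s\in W$.
\end{proof}

\section{The complementing trees}

For $\varepsilon\in\{+,-\}$, let $T^\varepsilon$ consist of the empty sequence and all finite sequences $((m_n,s_n))_{n\le k}$ such that
\[
[W,s_0]\subseteq U_\varepsilon,\qquad s_0\subseteq s_1\subseteq\cdots\subseteq s_k,
\]
and, for each $n\le k$, we have $s_n\in D_n$ and $m_n$ is the integer in the pair $s_n(n)$. These are trees on $\omega\times W$, defined in $V$. Identifying $W$ with its order type $\theta$ makes them trees on $\omega\times\theta$.

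\begin{lemma}[Projections]\label{lem:proj}
In $V$ we have $p[T^\varepsilon]\subseteq A_\varepsilon$. In every $\PP$-generic extension, $p[T^+]\cup p[T^-]$ contains every real.
\end{lemma}
\begin{proof}
Let $((x(n),s_n))_{n<\omega}$ be a branch of $T^\varepsilon$ in $V$. Then $z=\bigcup_n s_n$ is a branch of $W$ and $e(W,z)=x$. The point $(W,z)$ lies in every $[W,s_n]$, hence in $U_\varepsilon$ and in no $F_n$. By \eqref{eq:baire}, $x\in A_\varepsilon$.

Now let $x$ be a real of $V[G]$. Put $s_{-1}=\varnothing\in W$, so that $x\in B_{s_{-1}}^G$. Using Lemma~\ref{lem:cover}, recursively let $s_n$ be the least extension of $s_{n-1}$ in $D_n$ with $x\in B_{s_n}^G$. Since $s_0\in D_0$, there is an $\varepsilon$ such that $[W,s_0]\subseteq U_\varepsilon$ holds in $V$. Then $((x(n),s_n))_{n<\omega}$ is a branch of $T^\varepsilon$ in $V[G]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
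Assume (i), and build $T^+$ and $T^-$ for the given forcing $\PP$. For a real $x\in V$, apply (B) to the two trees of attempts to witness $x\in p[T^+]$ and $x\in p[T^-]$. By Lemma~\ref{lem:proj}, one of them has a branch in $V[G]$, and hence in $V$. The inclusions $p[T^\varepsilon]\subseteq A_\varepsilon$ are therefore equalities. Next apply (B) to the tree
\[
\{(u,v,w):(u,v)\in T^+\text{ and }(u,w)\in T^-\}
\]
on $\omega\times\theta\times\theta$. It has no branch in $V$, so the two projections remain disjoint in $V[G]$. They cover the reals there by Lemma~\ref{lem:proj}, and (ii) follows.

The converse is \cite[Lemma 2.4]{LSW}. For completeness we recall its proof, with open sets in place of regular open sets. Assume (ii), and let $f:Y\to\R$ be continuous, where $Y$ is any nonempty space. Let $\PP$ consist of the nonempty open subsets of $Y$, ordered by inclusion, and take trees $T^\pm$ for $\PP$. For each $n$, the conditions on which $f(y)\restriction n$ is constant are dense. So there is a name $\dot x$ for a real such that each of these conditions forces $\dot x\restriction n$ to be that constant value.

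For $t\in(\omega\times\theta)^{<\omega}$, let $Y_t^\varepsilon$ be the union of the conditions forcing that $\dot x\in p[T^\varepsilon]$ and that the leftmost branch of $T^\varepsilon$ with first coordinate $\dot x$ extends $t$. Each set
\[
O_n=\bigcup\{Y_t^\varepsilon:\varepsilon\in\{+,-\},\ |t|=n\}
\]
is dense and open. Let $y\in\bigcap_nO_n$. Any two conditions containing $y$ are compatible. Hence the pairs $(\varepsilon,t)$ with $y\in Y_t^\varepsilon$ all have the same $\varepsilon$, and their nodes $t$ form a branch of $T^\varepsilon$. Its first coordinate is $f(y)$, since for each $n$ some neighborhood of $y$ forces $\dot x\restriction n=f(y)\restriction n$. Thus $f(y)\in A_\varepsilon$, and $\varepsilon=+$ exactly when $y\in Y_\varnothing^+$. We conclude that
\[
f^{-1}[A]\mathbin{\triangle}Y_\varnothing^+\subseteq\bigcup_{n<\omega}(Y\setminus O_n),
\]
which proves (i).
\end{proof}

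\section{Consequences and the role of choice}

The argument also gives the two corollaries of \cite[Section 5]{Guo}. We state the second with arbitrary spaces included. For its ZFC version see \cite[Claim 4.4]{EP}.

\begin{corollary}[One test for each forcing]\label{cor:one}
The space $X$ and the map $e$ depend on $\PP$ alone. Any $A\subseteq\R$ for which $e^{-1}[A]$ has the Baire property has trees as in Theorem~\ref{thm:main}(ii) for this $\PP$.
\end{corollary}
\begin{proof}
Condition $(\ast)$ was used only to obtain \eqref{eq:baire}.
\end{proof}

\begin{corollary}[Other classes of test spaces]
In ZF, condition $(\ast)$ is unchanged if $Y$ ranges over all topological spaces, or only over the spaces with a compatible ultrametric in which every Cauchy sequence converges.
\end{corollary}
\begin{proof}
The map $(S,z)\mapsto(S,z(0),z(1),\ldots)$ identifies $X$ with a closed subset of a countable product of discrete spaces, on which the first-difference ultrametric is complete. By Corollary~\ref{cor:one}, the ultrametric test implies (ii). The proof above that (ii) implies (i) applies to every space $Y$.
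\end{proof}

\begin{remark}[What is well-ordered]
For each forcing we fix a single Baire decomposition. Every later infinite sequence of selections is made in a well-ordered tree. Neither $N$ nor $Z$ is assumed to be well-orderable, and individual conditions need not belong to $\OD_a$. Ordinal definability is evaluated only in $V$, so no homogeneity of $\PP$ is required.
\end{remark}

\begin{thebibliography}{9}

\bibitem{EP}
M.~Elekes and M.~P\'alfy,
\emph{On various notions of universally Baire sets and reflection of non-Baire property in Cantor sets},
arXiv:2610.36265, 2026.

\bibitem{FMW}
Q.~Feng, M.~Magidor, and H.~Woodin,
\emph{Universally Baire sets of reals},
in Set Theory of the Continuum (H.~Judah, W.~Just, and H.~Woodin, eds.), Springer, New York, 1992, 203--242.

\bibitem{Guo}
Z.~Guo,
\emph{A topological characterization of universally Baire sets in ZF},
arXiv:2611.38090, 2026.

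\bibitem{Jech}
T.~Jech,
\emph{Set Theory}, third millennium edition,
Springer Monographs in Mathematics, Springer, Berlin, 2003.

\bibitem{LSW}
P.~B.~Larson, G.~Sargsyan, and T.~M.~Wilson,
\emph{A model of the Axiom of Determinacy in which every set of reals is universally Baire},
arXiv:2502.20510, 2025.

\bibitem{MS}
J.~Myhill and D.~Scott,
\emph{Ordinal definability},
in Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., Providence, RI, 1971, 271--278.

\end{thebibliography}

\end{document}
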